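\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Optimal Linear Terms for Partial Sorting and Priority Queues}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $W_k(n)$ be the worst-case number of comparisons needed to find the $k$
smallest of $n$ elements in order, so that $k=n$ is sorting. The classical
upper and lower bounds, from 1964 and 1979, can differ by almost $k$. We show
that the lower bound has the correct linear term:
$W_k(n)=n-k+\lg\frac{n!}{(n-k+1)!}+o(k)$, uniformly in $n\ge k$. The main tool
is a priority queue, built from two-element insertion, that spends
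$\lg q+o(1)$ comparisons per element when its size is $q$. This is optimal up
to the $o(1)$ term. We also show that selecting the $k$th smallest element takes
$n+k\lg(n/k)+O(k+\log^3 n)$ comparisons, which removes the $k\log\log(n/k)$
term from the bound of Dor and Zwick.
\end{abstract}

\section{Introduction}

Sorting $n$ elements requires $\lg n!\approx n\lg n-1.4427n$ comparisons.
Standard algorithms miss this bound by a linear term, because a choice among
$m$ possibilities is made with a whole number of comparisons even when $m$ is
not a power of two. Iwama and Teruyama~\cite{IT} reduced this rounding loss by
inserting two elements at a time, and reached $n\lg n-1.4106n$ on average. They
asked whether the constant $-1.4427$ is attainable and proposed the worst case
as a further target. Sergeev~\cite{Ser} then proved that $\lg n!+o(n)$
comparisons suffice even in the worst case.

Sorting is the case $k=n$ of the tournament problem, which asks for the $k$
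smallest elements in order~\cite[\S5.3.3]{Knuth}. The same rounding loss occurs
for every $k$. The worst-case complexity $W_k(n)$ satisfies
\begin{equation}\label{eq:classical}
L(n,k):=n-k+\sum_{i=0}^{k-2}\lg(n-i)\;\le\;W_k(n)\;\le\;
n-k+\sum_{i=0}^{k-2}\ceil{\lg(n-i)}.
\end{equation}
The upper bound is due to Kislitsyn~\cite{Kis} and the lower bound to
Fussenegger and Gabow~\cite{FG}. If $n=2^j+k$ with $1\ll k\ll n$, the two
differ by $(1-o(1))k$. An optimal sorting algorithm does not by itself close
this gap, because most elements must now be left unsorted. A similar difficulty
arises in a priority queue, which must report minima before it has seen the
whole input.

{\bf Our Contribution}~~ We determine the linear term for both problems. Let
$\eta(x)=\lg\lg(x+2)/\lg(x+2)$.
\begin{itemize}
\item There is a priority queue with amortized cost $\lg q+O(\eta(q))$ for an
insertion at size $q$, and amortized cost zero for deleting the minimum. The
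term $\lg q$ is necessary for every pattern of operations that ends with an
empty queue (Theorem~\ref{thm:pq}).
\item For all $1\le k\le n$, we have $W_k(n)=L(n,k)+O(k\,\eta(k))$
(Theorem~\ref{thm:W}). This is our main result.
\item Selecting the $k$th smallest element takes
$V_k(n)=n+k\lg(n/k)+O(k+\log^3n)$ comparisons (Theorem~\ref{thm:V}).
\end{itemize}

We start from the two-element insertion of~\cite{IT}, but interrupt it once the
larger element has been placed roughly. Each of the two elements then waits for
others with the same range, and the method is applied to them again. Every
level of this recursion removes part of the rounding loss. Two further ideas
lead to the tournament problem. First, elements wait only where they cannot be
the minimum. Second, the knockout trees of several winners are repaired
together, so that all trees remain complete. Theorem~\ref{thm:V} has a separate
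proof, in which the trees of likely winners are opened one level at a time.

For $k=n$, Theorem~\ref{thm:W} gives back Sergeev's theorem, and we claim no
priority for that case. We do not determine the true order of $W_n(n)-\lg n!$.

{\bf Related Work}~~ Comparing two elements before inserting them goes back to
Ford and Johnson~\cite{FJ}. Hwang and Lin~\cite{HL} merged a sorted pair into a
list optimally. For the average case see~\cite{EW,IT,SW}. Inserting a large
group to amortize the rounding loss is Sergeev's idea~\cite{Ser}.
Lemma~\ref{lem:group} is a statement of that kind, with a short self-contained
proof. Ramanan and Hyafil~\cite{RH} improved the upper bound
in~(\ref{eq:classical}) for certain $n$. To our knowledge, the linear term of
$W_k(n)$ was not known for general $k$.

Elmasry, Jensen and Katajainen~\cite{EJK} gave a priority queue with $O(1)$
comparisons per insertion and $\lg q+O(1)$ per deletion. Ours removes the
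additive constant from the combined cost, but its bounds are amortized and it
pays at insertion time. The trees we use are the binomial trees of~\cite{Vui}.

For selection with $k=\alpha n$ and small fixed $\alpha$, Dor and
Zwick~\cite{DZ} use
$(1+\alpha\lg\frac1\alpha+O(\alpha\log\log\frac1\alpha))n$ comparisons. The
lower bounds of~\cite{FG,BJ} are $(1+\alpha\lg\frac1\alpha+O(\alpha))n$, and
Theorem~\ref{thm:V} matches them up to the $O(\alpha)$ term.

{\bf Notations and Assumptions.} All elements are distinct, $\lg$ is the binary
logarithm, and only comparisons are counted. All our algorithms are
deterministic, and the constants in $O(\cdot)$ are absolute. A sorted list of
$N$ elements has $N+1$ {\em gaps}. A {\em range} is a set of consecutive gaps,
and its {\em size} is their number. Binary insertion into a range of size $m$
costs at most $\ceil{\lg m}$.

A {\em tree of rank $j$} is a completed knockout tournament on $2^j$ elements.
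Its {\em root} is its smallest element. The elements beaten directly by the
root are its {\em children}; they are roots of trees of ranks $0,\ldots,j-1$.
A {\em link} joins two trees of equal rank by comparing their roots. A
{\em cut} detaches the highest-ranked child of a root and needs no comparison.

\section{Our Algorithm and Its Analysis}

Call $(\eps,g)$ {\em feasible} if the following holds for every integer
$m\ge g^2$. Any $g$ elements known to lie in a given range of size at most $m$
can be inserted into the list with at most $g(\lg m+\eps)$ comparisons. Binary
insertion shows that $(1,1)$ is feasible.

\begin{lemma}\label{lem:group}
For every $0<\eps\le1$ there is a feasible pair $(\eps,g)$ with
$g\le(2/\eps)^{O(1/\eps)}$.
\end{lemma}

The proof is in Section~\ref{sec:group}. We use the lemma in a structure called
{\sc LazyList} (Algorithm~\ref{alg:lazy}), which consists of a sorted list and
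some unsorted buffers. It supports insertion, and removal of the first or last
element of the list. It runs in {\em epochs}, each starting with empty buffers.
For $\eps\le1/2$, take $g$ from Lemma~\ref{lem:group}, let $D$ be the least
power of two with $D\ge1/\eps$, and put $N_0(\eps)=(8Dg)^4$.

\begin{algorithm}[ht]
\caption{One epoch of {\sc LazyList}}\label{alg:lazy}
{\bf Input:} A sorted list of $N\ge N_0(\eps)$ elements, followed by
$T=\floor{\sqrt N}$ operations.\\
Step 1. Divide the gaps into $D$ ranges, called {\em windows}. The first has
$\floor{N/(4D)}$ gaps, and the others are as equal as possible. The $D-1$ list
elements between windows are the {\em splitters}.\\
Step 2. To insert an element, find its window with $\lg D$ comparisons. In the
first window, use binary insertion at once. In any other window, put the
element into the buffer of that window. When a buffer holds $g$ elements,
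insert them by Lemma~\ref{lem:group}. Removals need no comparison.\\
Step 3. After $T$ operations, empty the buffers by binary insertion.
\end{algorithm}

\begin{lemma}\label{lem:lazy}
Let $q$ denote the current number of stored elements. Throughout an epoch the
following hold.
\begin{enumerate}
\item[(a)] The list has at least $q/2$ elements, and it begins with the
$\floor{q^{1/3}}$ smallest stored elements.
\item[(b)] The amortized cost is $O(\eps)$ for a removal and at most
$\lg q+O(\eps)$ for an insertion.
\item[(c)] If the inserted element is among the $\floor{q^{1/3}}$ smallest, its
amortized cost is at most $\lg q-1+O(\eps)$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:lazy}. The discount in (c) will be needed in
Section~\ref{sec:W}. Since $\lg N_0(\eps)=O(\eps^{-1}\lg(2/\eps))$, there is a
constant $c_0$ such that, for all sufficiently large $x$,
\begin{equation}\label{eq:eps}
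\eps=c_0\eta(x)\quad\text{satisfies}\quad \eps\le1/2
\quad\text{and}\quad N_0(\eps)\le x^{1/3}.
\end{equation}

\begin{theorem}\label{thm:pq}
Consider any sequence of insertions and deletions of the minimum, starting from
an empty queue. Let $q_t$ be the size after the $t$th insertion. There is a
priority queue that serves every such sequence online with at most
\[
\sum_t\bigl(\lg q_t+O(\eta(q_t))\bigr)
\]
comparisons. If the sequence ends with an empty queue, then every algorithm
needs $\sum_t\lg q_t$ comparisons for some choice of keys.
\end{theorem}

\begin{proof}
Use {\sc LazyList}, with $\eps=c_0\eta(N)$ in an epoch that starts with $N$
elements. If $N$ is too small for~(\ref{eq:eps}), the epoch is a single
operation and uses binary insertion. By Lemma~\ref{lem:lazy}(a), the first list
element is always the minimum. By (b), an insertion at size $q$ costs at most
$\lg q+O(\eta(q))$ and a deletion costs $O(\eta(q))$. Match each deletion from
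size $q$ with the latest insertion that raised the size to $q$. The matching is
injective, so deletions can be charged to insertions.

If the queue ends empty, the matching is a bijection. At a deletion from size
$q$, any of the $q$ elements may be the answer. Every sequence of such choices
is realized by ordering the keys by their deletion times. Hence there are
$\prod_tq_t$ different outputs, and the lower bound follows.
\end{proof}

In particular, if the size never exceeds $N$, the cost per insertion is at most
$\lg N+O(\eta(N))$. Indeed, $\eta(q)=O(\eta(N))$ for $\sqrt N\le q\le N$, while
smaller $q$ have $\lg q\le\frac12\lg N$.

\subsection{Proof of Lemma~\ref{lem:group}}\label{sec:group}

Suppose that $(\eps,g)$ is feasible, where $0<\eps\le1$. Put
$\delta=\eps^2/400$, let $P$ be the least power of two with $P\ge2/\delta^2$,
and put $G=2Pg\ceil{1/\delta}$. We show that
\begin{equation}\label{eq:step}
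(\eps-\eps^2/800,\;G)\ \text{ is feasible.}
\end{equation}
This implies the lemma. Each application of~(\ref{eq:step}) increases $1/\eps$
by at least $1/800$ and multiplies the group size by $O(\eps^{-6})$, so
$O(1/\eps)$ applications lead from $(1,1)$ to any target $\eps$.

Let $m\ge G^2$. By adding empty gaps at the top, we may assume that the range
has size exactly $m$. Number its gaps $G+1,\ldots,\mu$, where $\mu=m+G$. With
this numbering, the gaps numbered at most $y$ form a range whose size stays at
most $y$ while the $G$ elements are inserted. Define
\[
w(y)=\max\bigl\{\delta\mu,\ \min\{2^\eps y,\ 2^{\ceil{\lg y}}\}\bigr\}
\quad(1\le y\le\mu),\qquad w(y)=\delta\mu\quad(y\le0).
\]
This function is nondecreasing and lies between $\delta\mu$ and $2\mu$. The two
terms in the minimum correspond to group insertion and to binary insertion. Put
\[
K=2^{\eps-1}-3\delta\in[1/4,1],\qquad \theta=K\mu^2/P.
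\]
Starting from $y_0=\mu$, define
\[
\Delta_i=\floor{\theta/w(y_i)}-G,\qquad y_{i+1}=y_i-\Delta_i,
\]
and stop at the first $s$ with $y_s\le0$. Since $\mu\ge G(G+1)$ and
$P\le\delta G$, we have
\begin{equation}\label{eq:term}
\Delta_iw(y_i)\ge\theta-2\mu(G+1)\ge(K-2\delta)\mu^2/P>0.
\end{equation}
Thus $\Delta_i\ge1$ and $s$ exists. The insertion procedure is
Algorithm~\ref{alg:pair}.

\begin{algorithm}[ht]
\caption{{\sc PairInsertion}}\label{alg:pair}
{\bf Input:} $G$ elements lying in the gaps $G+1,\ldots,\mu$ of a sorted list.\\
{\bf Output:} The list with these elements inserted.\\
Step 1. Form $G/2$ pairs and compare the elements of each pair.\\
Step 2. For each pair $A<B$, find by binary search the index $i$ such that the
gap of $B$ lies in $(y_{i+1},y_i]$. Put $A$ into class ${\cal A}_i$ and $B$
into class ${\cal B}_i$.\\
Step 3. Insert each class ${\cal B}_i$ in groups of $g$, using the feasibility
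of $(\eps,g)$. Do the same for ${\cal A}_i$ if $y_i\ge g^2$ and
$\lg y_i+\eps<\ceil{\lg y_i}$.\\
Step 4. Insert every remaining element into the range of its class by binary
insertion.
\end{algorithm}

We first prove that $s\le P$. Let $p>\mu/2$ be the largest power of two not
exceeding $\mu$. At least $\eps p/4$ integers $y$ lie in $[2^{-\eps/2}p,\,p]$.
Each of them satisfies
\[
2^\eps y-2^{\ceil{\lg y}}\ge(2^{\eps/2}-1)p\ge\eps p/3.
\]
These differences add up to at least $\eps^2\mu^2/48\ge8\delta\mu^2$. Using
$\mu\ge1/\delta$, we obtain
\[
\sum_{y=1}^\mu w(y)\le 2^{\eps-1}\mu(\mu+1)-8\delta\mu^2+\delta\mu^2
\le(K-3\delta)\mu^2.
\]
Every $\Delta_i$ is at most $\Delta:=\mu/(\delta P)$. As $w$ is nondecreasing,
\begin{align*}
\sum_{i<s}\Delta_iw(y_i)
&\le\sum_{y_s<y\le\mu}w(y)+\Delta\bigl(w(\mu)-\delta\mu\bigr)\\
&\le\sum_{y=1}^\mu w(y)+2\mu\Delta\;\le\;(K-2\delta)\mu^2.
\end{align*}
Comparing this with~(\ref{eq:term}) gives $s\le P$. Hence Step~2 costs at most
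$\lg P$ per pair.

Now consider Steps 3 and 4. The range of ${\cal B}_i$ always has size at most
$\Delta_i+G=\floor{\theta/w(y_i)}$. This number is at least $g^2$, because
$\theta/(2\mu)\ge G^2/(8P)\ge g^2$. So an element of a full group of
${\cal B}_i$ costs at most $\lg(\theta/w(y_i))+\eps$.

An element of ${\cal A}_i$ costs at most $\lg w(y_i)$, unless it belongs to an
incomplete group. This is clear if $y_i\ge g^2$. Otherwise it follows from
$2^{\ceil{\lg y_i}}\le2g^2\le\delta\mu$.

Incomplete groups contain at most $2Pg\le\delta G$ elements in total, and each
of these costs at most one comparison more than the bounds above. Apart from
this extra cost, a pair costs at most
\[
1+\lg P+\lg\theta+\eps
=2\lg\mu+2\eps+\lg(1-6\delta2^{-\eps})\le2\lg\mu+2\eps-4\delta.
\]
Finally, $\lg\mu\le\lg m+2/G\le\lg m+\delta/2$. The cost per element is
therefore at most $\lg m+\eps-\delta/2$, which proves~(\ref{eq:step}). \qed

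\subsection{Proof of Lemma~\ref{lem:lazy}}\label{sec:lazy}

From $N\ge(8Dg)^4$ and $D\ge1/\eps$ we get
\[
Dg\le\eps T,\qquad T\le\eps N/(64D),\qquad |q-N|\le T.
\]
The first and last windows start with more than $T+1$ gaps, so no splitter is
removed. At least $\floor{N/(4D)}-T\ge\sqrt N>q^{1/3}$ list elements are no
larger than the first splitter. All buffered elements are larger than this
splitter, and there are at most $Dg$ of them. This proves (a). It also shows
that an element as in (c) falls into the first window.

An insertion into the first window costs at most
\[
\lg D+\lg\bigl(N/(4D)+T\bigr)+1=\lg q-1+O(\eps).
\]
Every other window has size at most $m=\ceil{N/(D-1)}+T$ throughout the epoch,
and $m\ge g^2$. Charge an insertion into such a window
$\lg D+\lg m+\eps=\lg q+O(\eps)$. This pays for finding the window and for the
later group insertion. An element inserted in Step~3 costs at most one
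comparison more than its charge. The total excess is at most $Dg\le\eps T$,
which we spread over the $T$ operations. This proves (b) and (c). \qed

\section{Combination with Tournaments}\label{sec:W}

\begin{theorem}\label{thm:W}
For all $1\le k\le n$,
\[
W_k(n)=n-k+\lg\frac{n!}{(n-k+1)!}+O(k\,\eta(k)).
\]
\end{theorem}

The lower bound is in~(\ref{eq:classical}). We recall its proof from~\cite{FG}.
Fix the $k-1$ smallest elements and their order. The remaining decision tree
finds the minimum of $n-k+1$ elements, so it has at least $2^{n-k}$ leaves.
Different choices lead to disjoint sets of leaves.

For the upper bound, write
\[
L(n,k)=n-1+\sum_{i=0}^{k-2}\bigl(\lg(n-i)-1\bigr).
\]
Bounded $k$ is covered by~(\ref{eq:classical}). So let $k$ be large and put
$\eps=c_0\eta(k)$ as in~(\ref{eq:eps}). We show that $L(n,k)+O(\eps k)$
comparisons suffice.

\subsection{Case I: $k\le\eps n$}

Let $j=\floor{\lg(n/\sqrt k)}$ and $N=\ceil{n/2^j}$, so that $j\ge1$ and
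$N=\Theta(\sqrt k)$. Divide the input into $N$ groups of size at most $2^j$.
Play a knockout tournament of depth $j$ in each group, allowing byes. Put the
winners into the queue of Theorem~\ref{thm:pq}.

We now delete the minimum $k$ times. After each deletion except the last, turn
the leaf of the deleted element into a bye and replay its path. At most $j$
subtournament winners take part, so this costs at most $j-1$ comparisons.
Insert the new winner of the group, if there is one. The total cost is at most
\[
n+(k-1)(j-1)+(N+k-1)\bigl(\lg N+O(\eps)\bigr)
\le n+(k-1)(\lg n-1)+O(\eps k),
\]
since $j+\lg N=\lg n+O(1/N)$. For $i<k\le\eps n$ we have
$\lg n=\lg(n-i)+O(\eps)$. Hence the cost is at most $L(n,k)+O(\eps k)$.

\subsection{Case II: $k>\eps n$}

Here the cost of an output must fall as the number of remaining elements falls.
We achieve this by keeping all trees complete and reducing their number. Filling
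each vacated leaf separately would cost $j$ comparisons instead of $j-1$, a
linear loss in total. We therefore repair many trees at once.

Put $j=\floor{\frac14\lg n}$ and $B=\ceil{\eps^{-2}}=O(\log^2n)$. Add fewer
than $2^j$ dummy elements, larger than all real ones, so that the number $n'$
of elements is a multiple of $2^j$.

We maintain a {\sc LazyList} $Q$ with parameter $\eps$. An element of $Q$ is
either {\em closed}, in which case it is the root of a tree of rank $j$, or
{\em open}, in which case it has no children. We also maintain a first-in
first-out {\em reserve} of spare elements. Trees enter the reserve whole, in
the order of their leaves. Any $b\le2^j$ consecutive reserve elements split
into at most $2\lg b+2$ aligned blocks whose sizes are powers of two. Each such
block is already a tree. The procedure is Algorithm~\ref{alg:partial}.

\begin{algorithm}[ht]
\caption{{\sc PartialSort}}\label{alg:partial}
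{\bf Input:} $n'$ elements and the number $k$.\\
{\bf Output:} The $k$ smallest elements in order.\\
Step 1. Build $n'/2^j$ trees of rank $j$, and sort their roots to form $Q$.\\
Step 2. While fewer than $k$ elements have been output and at least $n^{3/4}$
have never been opened, apply the first applicable rule:\\
\hspace*{1em}(i) if the minimum of $Q$ is open, remove it and output it;\\
\hspace*{1em}(ii) if $Q$ has no open element, call {\sc Open}$(B)$;\\
\hspace*{1em}(iii) otherwise call {\sc Open}$(1)$.\\
Step 3. If more outputs are needed, sort all remaining elements.\\[4pt]
{\sc Open}$(b)$:\\
Step A. If the reserve has fewer than $b$ elements, remove the last list
element of $Q$ and append its tree to the reserve.\\
Step B. Mark the $b$ smallest elements of $Q$ as open and detach all their
children. These $b$ elements stay in $Q$.\\
Step C. Remove the first $b$ elements from the reserve and split them into
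aligned blocks. Link these blocks and the detached trees into $b$ trees of
rank $j$.\\
Step D. Insert the $b$ new roots into $Q$ as closed elements.
\end{algorithm}

Step C is always possible. Its trees have total size $b2^j$. Link trees of
equal rank below $j$ for as long as possible. The remaining trees of rank below
$j$ have distinct sizes, so their total size is less than $2^j$. It is also a
multiple of $2^j$, and hence it is zero.

The reserve has fewer than $2^j+B$ elements. So during Step~2 the size $q$ of
$Q$ is at least $\sqrt n/2\ge N_0(\eps)$, and Lemma~\ref{lem:lazy} applies. For
large $n$ we have $q^{1/3}\ge2B+1$, so the $2B+1$ smallest elements of $Q$ are
known in order without further comparisons.

\begin{lemma}\label{lem:inv}
During Step 2 the following hold.
\begin{enumerate}
\item[(a)] Every reserve element is larger than the minimum of $Q$.
\item[(b)] Every open element of $Q$ is among its $2B+1$ smallest elements.
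\item[(c)] An element opened by rule (iii) was inserted in Step D, and was then
among the $2B+1$ smallest elements of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction over the run. Note that (b) ensures that the element removed
in Step~A is closed.

For (a), consider a root $a$ whose tree is moved to the reserve. At that moment
at least $\sqrt n/4-1$ list elements precede $a$. The tree has left the reserve
after at most $2^j+2B$ further elements are opened. In this period only
$O(2^j+B)=O(n^{1/4})$ elements leave $Q$. So $Q$ still contains an element
smaller than $a$.

For (b) and (c), let $z$ be the largest element opened by the latest call of
{\sc Open}$(B)$. Call a closed element {\em new} if it was inserted during or
after that call. All other closed elements are larger than $z$. Hence rule
(iii) can open only a new element $r<z$. The tree built in that call consists
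of descendants of $r$ and one reserve element. By (a) its root is larger than
$r$, so $r$ is output next.

It follows that there are never more than $B$ new closed elements. While $z$ is
in $Q$, at most $2B+1$ elements of $Q$ are therefore at most $z$. These include
all open elements. They also included $r$ when it was inserted.
\end{proof}

Every element not yet output is in $Q$, in the tree of a closed element, or in
the reserve. By Lemma~\ref{lem:inv}(a), the minimum of $Q$ is the smallest of
all these elements. Thus the output is correct.

We now count comparisons. Consider a call of {\sc Open}$(b)$ that leaves $u$
elements unopened and uses $p$ blocks from the reserve. Step~C turns $bj+p$
trees into $b$ trees, so it makes $b(j-1)+p$ comparisons. During Step~D we have
$q\le u/2^j+B+1\le(1+\eps)u/2^j$. By Lemma~\ref{lem:lazy}(b), the call has
amortized cost at most
\[
b\bigl(\lg u-1+O(\eps)\bigr)+p.
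\]
If $b=B$, then $p\le2\lg B+2=O(\eps B)$. If $b=1$, then $p=1$. In that case
Lemmas~\ref{lem:inv}(c) and~\ref{lem:lazy}(c) show that we overcharged the
insertion of the opened element by one comparison, and this pays for $p$.
Removals cost $O(\eps)$ each.

Consequently the $i$th opened element costs at most $\lg(n'-i)-1+O(\eps)$.
Since $n'-i\ge n^{3/4}-B$ and $n'-n<n^{1/4}$, this is at most
$\lg(n-i+1)-1+O(\eps)$. At most $k+B+1$ elements are opened. Steps 1 and 3 cost
$n+O(n^{3/4}\log n)$. The total is at most
\[
L(n,k)+O(\eps k)+O(B\log n)+O(n^{3/4}\log n).
\]
As $\eps k>\eps^2n=\Omega(n/\log^2n)$, this is $L(n,k)+O(\eps k)$.
Theorem~\ref{thm:W} follows. \qed

\section{Improvement for Selection}\label{sec:V}

If only the $k$th smallest element is wanted, the counting argument of the
previous section applies to the {\em set} of the $k-1$ smallest elements. It
gives~\cite{FG}
\[
V_k(n)\ge n-k+\lg\binom n{k-1}\ge n-k+(k-1)\lg(n/k).
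\]

\begin{theorem}\label{thm:V}
For all $1\le k\le n$, we have $V_k(n)=n+k\lg(n/k)+O(k+\log^3n)$.
\end{theorem}

We keep a forest on the elements still under consideration, starting with $n$
trees of rank 0. Let $m$ be the number of these elements. From now on $k$
denotes the position of the wanted element among them.

A comparison that is not a link is called a {\em test}, and {\em work} means
the number of cuts plus the number of tests. A link lowers the number of trees
by one, and only a cut raises it. So the number of links is at most $n$ plus
the number of cuts. The number of comparisons is therefore at most $n$ plus the
work.

Let $C$ be a large constant power of two, to be fixed below. We repeat
Algorithm~\ref{alg:phase} while $m>2k$ and $k\ge\max\{\lg^2n,\,2C\}$. Put
$h_\ell=\ceil{2\lg(\ell+1)}$.

\begin{algorithm}[ht]
\caption{{\sc Phase}$(m,k)$}\label{alg:phase}
Step 1. Let $r=\floor{\lg(m/k)}$. Cut until all ranks are at most $r$. Then
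link trees of equal rank below $r$ for as long as possible.\\
Step 2. By linear-time selection~\cite{BFPRT}, find the set $A$ of the
$\ceil{k/C}$ smallest roots. Let $\tau$ be the largest of them.\\
Step 3. For $\ell=1,\ldots,r$ perform {\em stage $\ell$}:\\
\hspace*{1em}(i) Make one cut at each member of $A$ of rank $r-\ell+1$.\\
\hspace*{1em}(ii) Among the detached trees, link equal ranks below
$r-\ell+h_\ell$ for as long as possible.\\
\hspace*{1em}(iii) Test each resulting root $x$ against $\tau$. If $x<\tau$,
add $x$ to $A$, cut off its children of rank at least $r-\ell$, and test them
in the same way. As soon as $|A|=k$, go to Step~5.\\
Step 4. ({\em Success.}) Remove $A$, decrease $k$ by $|A|$, and end the phase.\\
Step 5. ({\em Overflow.}) Keep only the elements that were in the trees of the
members of $A$ at the start of stage $\ell$.
\end{algorithm}

At the start of stage $\ell$, every member of $A$ is at most $\tau$ and is a
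root of rank at most $r-\ell+1$. Every element outside their trees is larger
than $\tau$. This holds after Step~2, and each completed stage preserves it.
After stage $r$, the members of $A$ are thus isolated and are the $|A|$ smallest
elements, so Step~4 is correct. Step~5 discards only elements larger than
$\tau$, while $k$ retained elements are at most $\tau$. So it is correct too.
The retained elements form whole trees, because the links of stage $\ell$
involve no other elements.

\begin{lemma}\label{lem:work}
Suppose that $\ell$ is the last stage of a phase. Let $t(x)$ be the stage in
which $x$ joins $A$, with $t(x)=0$ for the initial members. There is a constant
$c_1$, independent of $C$, such that the work of the phase is at most
\[
|A|\,\ell-\frac12\sum_{x\in A}t(x)+c_1k.
\]
\end{lemma}

\begin{proof}
Step~1 makes at most $m/2^r<2k$ cuts and leaves between $k$ and $2k+r$ trees.
So Steps 1 and 2 take $O(k)$ work. In stage $t$, part (ii) leaves at most
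$k/2^{h_t}+h_t$ roots. Testing them in all stages takes
$O(k+r\log(r+1))=O(k)$ work, since $k\ge\lg^2n$.

The remaining work is charged to the members of $A$. A member that joins in
stage $t$ causes at most $h_t$ cuts and $h_t$ tests in that stage, and at most
one cut in each later stage. Its charge is at most
$\ell-t+2h_t\le\ell-t/2+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Choose $C$ so that $(\lg C-1)/4\ge c_1+1$, and define the potential
\[
\Phi=k\lg(m/k)+(c_1C+2)k\ge0.
\]
We claim that the work of every phase is at most the decrease of $\Phi$.

In a successful phase, let $a=|A|$, so that $k/C\le a<k$. By
Lemma~\ref{lem:work}, the work is at most $a\lg(m/k)+c_1Ca$. On the other hand,
\[
k\lg\frac mk-(k-a)\lg\frac{m-a}{k-a}
\ge a\lg\frac mk-(k-a)\lg\frac k{k-a}\ge a\lg\frac mk-2a.
\]
This proves the claim in this case.

Now suppose that the phase overflows in stage $\ell$. Every element that joins
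$A$ in a stage is the root of a tree detached in part (i) of that stage. Hence
$|A|$ at most doubles in each stage. Initially $|A|\le2k/C$, so at least $k/2$
members have $t(x)\ge\lg C-1$. In particular $\ell\ge2$. By
Lemma~\ref{lem:work}, the work is at most
\[
k\ell-\tfrac14k(\lg C-1)+c_1k\le k(\ell-1).
\]
At most $k2^{r-\ell+1}\le m2^{1-\ell}$ elements are retained, and $k$ is
unchanged. So $\Phi$ decreases by at least $k(\ell-1)$, as claimed.

Each phase reduces $m$, so the phases end. Their total work is at most the
initial potential, which is $k\lg(n/k)+O(k)$ for the original $k$. If they end
with $m\le2k$, we finish by linear-time selection with $O(k)$ tests. Otherwise
$k=O(\log^2n)$, and we extract the remaining minima one by one. For each, we
link until all ranks are distinct, find the smallest root, and cut off its
children. This takes $O(\log n)$ work per element and $O(\log^3n)$ in total.
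\end{proof}

\section{Final Remarks}

The rounding loss studied in~\cite{IT} can be removed from the linear term for
every prefix of the sorted order, and also when minima must be reported online.
The true order of $W_k(n)-L(n,k)$ remains undetermined, including for $k=n$,
and we do not expect our error term to be tight. Our constants are large, so
the algorithms are of asymptotic interest only. For selection we do not
determine the coefficient of $k$. At $k=n/2$ that question is the problem of
the median.

\end{document}
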